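\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{prob*}{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
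\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}

\title[Ulam's problem beyond Lie groups]%
{Analytic flows in the symmetric group:\\ Ulam's problem beyond Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Ulam, Monod and Thom proved that every Lie group acts faithfully on a countable set. We extend this to all groups generated by countably many analytic families, including groups generated by analytic flows, Kac--Moody groups and Cremona groups. Moreover, every countable subgroup of such a group is a retract of a subgroup of countable index.

The hypotheses are sharp: among Denjoy--Carleman classes, the result for flows holds exactly in the quasi-analytic ones, and it fails for the group generated by all analytic flows of $\RR^3$. We also determine the least degree of a faithful permutation representation of any connected locally compact group.
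\end{abstract}
\maketitle

\section{Introduction}

Following~\cite{Monod}, we say that a group is \textbf{countably representable} if it has a faithful action on a countable set, that is, if it embeds into $\Sym(\NN)$. No continuity is required, and the only evident constraint is that the cardinality be at most $\cont=2^{\aleph_0}$.

The group $\RR$ has this property, as Schreier and Ulam noticed in 1935, and Ulam asked whether all Lie groups do~\cite[II.7]{Ulam}. The linear case is due to Thomas~\cite[\S2]{Thomas}; see also Kallman~\cite{Kallman} and Ershov--Churkin~\cite{EC}. Monod treated nilpotent groups~\cite{Monod}. Conversano and Monod~\cite{CM} proved that a Lie group is countably representable if and only if its semi-simple Levi factor is, and reduced the question to simple groups with finite center. Recently, Monod and Thom~\cite{MT} completed the solution: all Lie groups, and hence all second countable locally compact groups, are countably representable.

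These proofs work with matrices over suitable subrings of $\RR$ or $\CC$, and return to the given group through structure theory. They do not address the groups that Lie groups generate.

\begin{prob*}
Let countably many Lie groups act on the same manifold. Is the group of transformations that they generate countably representable?
\end{prob*}

Already for two flows, this group is in general infinite-dimensional. Our first result is a positive answer in the analytic category.

\begin{thm}\label{thm:flows}
Let $X$ be a connected real-analytic manifold. Every group generated by countably many analytic actions of Lie groups on $X$ is countably representable.
\end{thm}

Letting a connected Lie group act on itself, one recovers the theorem of Monod and Thom. Our proof uses neither their theorem, nor Thomas's, nor any structure theory. It does not really use the manifold either; what matters is that relations between generators are analytic conditions.

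\begin{defi*}
A \textbf{family} in a group $G$ is a map $\varphi\colon U\to G$, where $U$ is open in some $\RR^d$ with $d\geq 0$. A \textbf{word} in given families is a map of the form
\[
W\colon U_1\times\cdots\times U_k\longrightarrow G,\qquad W(x_1,\ldots,x_k)=\varphi_1(x_1)^{\pm1}\cdots\varphi_k(x_k)^{\pm1},
\]
where a family may occur several times. Its \textbf{relation set} is $W\inv(e)$.

The group $G$ is \textbf{analytically generated} if it is generated by the images of countably many families such that the relation set of every word in them is a countable union of analytic subsets of its domain.
\end{defi*}

Here an analytic subset is a closed set defined locally by real-analytic equations. Every Lie group is analytically generated by its charts. The following is our main result.

\begin{thm}\label{thm:main}
Let $G$ be an analytically generated group and $\Gamma<G$ a countable subgroup. Then $\Gamma$ is the intersection of a sequence of countable index subgroups of $G$, each of which retracts onto $\Gamma$.

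In particular, $G$ is countably representable, and so is $G/\Gamma$ if $\Gamma$ is normal.
\end{thm}

Besides Theorem~\ref{thm:flows}, this covers several classical infinite-dimensional groups.

\begin{cor}\label{cor:list}
The following groups are analytically generated, and hence countably representable:
\begin{enumerate}[(i)]
\item direct limits of sequences of Lie groups and continuous homomorphisms;
\item subgroups of Banach--Lie groups generated by countably many one-parameter subgroups;
\item groups generated by the one-parameter groups of countably many locally finite operators on a real vector space, for instance the Kac--Moody groups of Kac and Peterson~\cite{KP};
\item the Cremona groups $\Bir(\PP^n_\CC)$.
\end{enumerate}
\end{cor}

The retractions give additional information for Lie groups themselves: the action can be prescribed on a countable subgroup, and we can say when a single orbit suffices.

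\begin{cor}\label{cor:Lie}
Let $G$ be a Lie group.
\begin{enumerate}[(i)]
\item Every action of a countable subgroup of $G$ on a countable set $Y$ extends to a faithful action of $G$ on a countable set containing $Y$.
\item If $G$ is connected, then it acts faithfully and transitively on some countable set if and only if its center is discrete.
\end{enumerate}
\end{cor}

For locally compact groups, second countability can be replaced by an exact condition. Recall that the weight of a space is the least cardinality of a base.

\begin{thm}\label{thm:lc}
Let $\kappa$ be an infinite cardinal and $G$ a locally compact group such that $G/G^0$ has weight at most $\kappa$, for instance any connected locally compact group.

Then $G$ embeds into $\Sym(\kappa)$ if and only if $|G|\leq 2^\kappa$ and $G^0/Z(G^0)$ has weight at most $\kappa$.
\end{thm}

\noindent
(For $\kappa=\aleph_0$, this goes beyond~\cite{MT} only when $2^{\aleph_1}=\cont$. The only input about Lie groups is their countable representability.)

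\medskip

Finally, we ask whether either hypothesis of Theorem~\ref{thm:flows} can be removed. Smoothness is not enough, even on the line.

\begin{exam}\label{exam:line}
Let $a$ be a diffeomorphism of $\RR$ with $a(x)=x$ for $x\leq0$ and $a(x)=x+1$ for $x\geq1$. Write $\tau_b$ for the translation by $b\in\RR$. We shall see that the group generated by the two flows $\tau_b$ and $a\tau_b a\inv$ is not countably representable.
\end{exam}

On the usual scale between analytic and smooth functions, recalled in Section~\ref{sec:prelim}, we can locate the threshold exactly.

\begin{thm}\label{thm:DC}
For a Denjoy--Carleman class $\sC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sC$ is quasi-analytic;
\item Theorem~\ref{thm:flows} holds for manifolds and actions of class $\sC$;
\item every group generated by two flows of class $\sC$ on $\RR$ is countably representable.
\end{enumerate}
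\end{thm}

The restriction to countably many families is needed as well.

\begin{thm}\label{thm:no}
The following groups have no faithful action on any set of cardinality less than $\cont$:
\begin{enumerate}[(i)]
\item the group generated by all analytic flows on $\RR^3$;
\item the Heisenberg group of an infinite-dimensional separable Hilbert space.
\end{enumerate}
\end{thm}

Thus Ulam's question has a negative answer for the group of analytic diffeomorphisms of $\RR^3$, and for separable Banach--Lie groups, even nilpotent ones. We do not know the answer for the full group of analytic diffeomorphisms of a compact manifold.

\medskip

The proof of Theorem~\ref{thm:main} owes two ideas to~\cite{MT}. The first is to write real numbers as local analytic functions of a transcendence basis and then to move that basis, using that an identity at a generic point persists nearby. Monod and Thom trace this to Parusi\'nski--Rond~\cite{PR}; it also underlies the countable colourings of Schmerl~\cite{Schmerl}. The second is that countably many conditions of countable index can be imposed together if every element satisfies almost all of them.

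We depart from~\cite{MT} in two ways. The basis is adapted to the equations of the group instead of polynomials, in the spirit of Wilkie's closure under implicit functions~\cite{Wilkie}. Moreover, it is moved \emph{into itself}, which produces partial endomorphisms of the group that can be composed. This takes the place of the Puiseux series, the matrices and the homotopy used in~\cite{MT}.

\section{Preliminaries}\label{sec:prelim}

Lie groups are finite-dimensional and second countable unless we speak of Banach--Lie groups. We write $G^0$ for the identity component of $G$ and $Z(G)$ for its center, and we set $[g,h]=ghg\inv h\inv$. A \textbf{retraction} of a group onto a subgroup $\Gamma$ is a homomorphism to $\Gamma$ that is the identity on $\Gamma$.

\medskip

Considering point stabilisers, one sees that a group is countably representable exactly when countably many subgroups of countable index have trivial intersection. If $H<G$ acts on a set $Y$, then the induced $G$-set $G\times_H Y$ has cardinality $|G/H|\cdot|Y|$ and contains $Y$ as an $H$-invariant subset. It is faithful if $Y$ is. Hence, for an infinite cardinal $\kappa$, embeddability into $\Sym(\kappa)$ passes to overgroups of index at most $\kappa$. It also passes to products of at most $\kappa$ groups, by taking disjoint unions.

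\medskip

A subset $Z$ of an open set $U\se\RR^k$ is \textbf{analytic} if each point of $U$ has an open neighbourhood in which $Z$ is the common zero set of some collection of analytic functions. By the Lindel\"of property, these collections can be taken countable. Analytic subsets are closed in $U$, and their pre-images under analytic maps are analytic.

\begin{lem}\label{lem:identity}
If $U$ is connected and the analytic subset $Z\se U$ has non-empty interior, then $Z=U$.
\end{lem}

\begin{proof}
Let $x\in U$ be in the closure of the interior of $Z$, and choose equations for $Z$ on a connected open neighbourhood of $x$. Each of them vanishes on a non-empty open subset, hence on the entire neighbourhood. Thus the interior of $Z$ is closed in $U$.
\end{proof}

The proofs of Theorems~\ref{thm:flows} and~\ref{thm:main} use only the following properties of analytic functions.
\begin{enumerate}
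\item[(A)] They are smooth, are characterised by a local condition and include the polynomials. They are stable under composition, partial derivatives and the implicit function theorem.
\item[(B)] A function whose Taylor series vanishes at one point of a connected domain vanishes identically.
\end{enumerate}
Let $(M_j)_{j\geq0}$ be a non-decreasing logarithmically convex sequence with $M_0=1$ and $\sup_{j\geq1}(M_{j+1}/M_j)^{1/j}<\infty$. The associated \textbf{Denjoy--Carleman class} consists of the smooth functions $f$ that satisfy, on each compact subset of their domain, a bound
\[
|\partial^\alpha f|\leq C^{|\alpha|+1}\,|\alpha|!\,M_{|\alpha|}\qquad\text{for all multi-indices }\alpha.
\]
Such a class contains the analytic functions and satisfies~(A); see~\cite[\S4]{BM}. It is called \textbf{quasi-analytic} if it satisfies~(B). Otherwise it contains a non-zero function $\beta\geq0$ on $\RR$ supported in $[0,1]$; see~\cite[\S1.3]{Hormander}.

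\section{The analytic case}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}. The essential step is to construct the following system of partial endomorphisms.

\begin{prop}\label{prop:sigma}
Let $G$ be an analytically generated group and $\Gamma<G$ a countable subgroup. There are subgroups $\Gamma<G_0<G_1<\cdots$ with union $G$ and homomorphisms $\sigma_n\colon G_n\to G$ with countable image such that:
\begin{enumerate}[(i)]
\item $\sigma_{n+1}(G_n)\se G_n$ and $\sigma_n\circ\sigma_{n+1}=\sigma_n$ on $G_n$;
\item each $\sigma_n$ is the identity on $\Gamma$;
\item if $g\in G$ is not in $\Gamma$, then $\sigma_n(g)\notin\Gamma$ for all large $n$.
\end{enumerate}
\end{prop}

We do not claim that $G_n$ has countable index. This is remedied by a purely algebraic lemma.

\begin{lem}\label{lem:glue}
Let $G$ be the union of subgroups $G_0<G_1<\cdots$ and let $\sigma_n\colon G_n\to G$ be homomorphisms with countable image satisfying condition~\textup{(i)} above. Then each $\sigma_n$ extends to a homomorphism, with the same image, defined on a countable index subgroup of $G$.
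\end{lem}

\begin{proof}
Fix $n$. For $m\geq n$, let $K_m<G_m$ be the subgroup on which the composition
\[
\rho_m=\sigma_n\circ\sigma_{n+1}\circ\cdots\circ\sigma_m
\]
is defined. Explicitly, $K_n=G_n$ and $K_{m+1}=\sigma_{m+1}\inv(K_m)$.

We claim that $K_m<K_{m+1}$ and that $\rho_{m+1}$ extends $\rho_m$. Indeed, let $g\in K_m$. By~(i), the element $\sigma_{m+1}(g)$ lies in $G_m$ and has the same image as $g$ under $\sigma_m$. Now both membership in $K_m$ and the value of $\rho_m$ depend only on the image under $\sigma_m$. Therefore $\sigma_{m+1}(g)\in K_m$ and $\rho_{m+1}(g)=\rho_m(\sigma_{m+1}(g))=\rho_m(g)$, as claimed.

The maps $\rho_m$ thus define a homomorphism from $K=\bigcup_m K_m$ onto $\sigma_n(G_n)$ which extends $\sigma_n$. For every $m\geq n$, the group $K$ contains $\ker\sigma_m$, which has countable index in $G_m$. Hence each $G_m$ is covered by countably many cosets of $K$, and so is $G$.
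\end{proof}

For the proposition, we need a substitute for a transcendence basis. A \textbf{box} is a product of $k\geq0$ bounded open intervals with rational endpoints; in particular, the point $\RR^0$ is a box.

\begin{lem}\label{lem:basis}
Let $\sF_0$ be a countable set of analytic functions defined on boxes. There exist a countable set $\sF\supseteq\sF_0$ of analytic functions on boxes and a set $T$ of irrational numbers such that:
\begin{enumerate}[(a)]
\item $\sF$ contains the rational polynomials on all boxes and is stable under composition, hence also under restriction to smaller boxes;
\item if $f\in\sF$ vanishes at a point whose coordinates are pairwise distinct elements of $T$, then $f=0$;
\item every real number is the value of some $f\in\sF$ at a tuple of elements of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sF$ be the smallest set containing $\sF_0$ that satisfies~(a), is stable under partial derivatives, and has the following property. If $F\in\sF$ is defined on a box $V\times J$, where $J$ is an interval, and if its zero set is the graph of an analytic function $f\colon V\to J$, then $f\in\sF$. This set is countable.

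Condition~(b) holds for $T=\varnothing$ and is preserved by unions of chains. By Zorn's lemma, we can choose a maximal set $T\se\RR$ satisfying~(b). It contains no rational number because of the polynomials $y-q$ with $q\in\QQ$.

It remains to prove~(c) for a number $x\notin T$. By maximality, some non-zero $F\in\sF$ vanishes at a tuple of distinct elements of $T\cup\{x\}$, and $x$ must occur in this tuple. After permuting the variables, $F$ is defined on a box $V\times J$ and $F(t,x)=0$, where $t$ consists of distinct elements of $T$.

The function $F(t,\cdot)$ is not identically zero on $J$. Otherwise, for every rational $q\in J$, the function $F(\cdot,q)\in\sF$ would vanish at $t$, hence on $V$ by~(b), and continuity would give $F=0$. By property~(B), there is therefore a least $j\geq1$ with $\partial_y^jF(t,x)\neq0$, where $y$ denotes the last variable. The function $\partial_y^{j-1}F\in\sF$ vanishes at $(t,x)$ and the implicit function theorem applies to it. On a suitable box around $(t,x)$, its zero set is the graph of an analytic function $f$. Then $f\in\sF$ and $x=f(t)$.
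\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Fix countably many families witnessing that $G$ is analytically generated, and add each element of $\Gamma$ as a constant family on $\RR^0$. The condition on relation sets is preserved. Indeed, each element of $\Gamma$ is a value of an old word, so that every new relation set is obtained from an old one by fixing some of the variables.

There are countably many words $W$. Write the relation set of each one as a countable union of analytic subsets $Z_{W,j}$. For each $Z_{W,j}$, cover the domain of $W$ by boxes on which $Z_{W,j}$ is defined by countably many analytic functions. Let $\sF_0$ consist of all these functions, and let $\sF$ and $T$ be given by Lemma~\ref{lem:basis}.

\smallskip

Call \textbf{plot} any map $w=W\circ f\colon V\to G$, where $V$ is a box, $W$ is a word, and $f$ is a map from $V$ to the domain of $W$ with components in $\sF$. There are countably many plots. If $w$ and $w'$ are plots on $V$ and $V'$, then $(x,x')\mapsto w(x)w'(x')^{\pm1}$ is a plot on $V\times V'$.

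Every $g\in G$ is of the form $w(t)$ for a plot $w$ and a tuple $t$ of elements of $T$, possibly with repetitions. To see this, write $g=W(x)$ and apply~(c) to each coordinate of $x$. Concatenating the resulting tuples, we get $x=f(t)$ where $f$ has components in $\sF$. Then restrict $f$ to a box around $t$ that is mapped into the domain of $W$.

\smallskip

We claim the following.
\begin{itemize}
\item[$(*)$] \itshape Let $w$ be a plot on $V\se\RR^k$ and let $t\in V\cap T^k$ satisfy $w(t)=e$. Then $w(x)=e$ for every $x\in V$ such that $x_i=x_j$ whenever $t_i=t_j$.
\end{itemize}
Suppose first that the coordinates of $t$ are distinct, and write $w=W\circ f$. The point $f(t)$ belongs to some $Z=Z_{W,j}$ and to one of the boxes $O$ chosen for $Z$. Let $V'\se V$ be a box around $t$ with $f(V')\se O$. If $F$ is any of the functions defining $Z$ in $O$, then $F\circ f|_{V'}$ belongs to $\sF$ and vanishes at $t$. By~(b), it vanishes on $V'$. Thus the analytic subset $f\inv(Z)$ of $V$ contains $V'$, and it is all of $V$ by Lemma~\ref{lem:identity}. In other words, $w$ is identically $e$.

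In general, the points $x$ considered in~$(*)$ form the image of a box under a map $\delta$ that repeats coordinates, and $t=\delta(s)$ for a tuple $s$ of distinct elements of $T$. The first case applies to the plot $w\circ\delta$, which proves the claim.

\smallskip

Each $t\in T$, being irrational, lies in a unique open dyadic interval $I_n(t)$ of length $2^{-n}$. Choose one element of $T$ in each such interval, and let $r_n(t)$ be the element chosen in $I_n(t)$. The map $r_n\colon T\to T$ has countable image. Since $r_{n+1}(t)\in I_n(t)$, we have
\begin{equation}\label{eq:r}
I_n(r_{n+1}(t))=I_n(t)\qquad\text{and}\qquad r_n(r_{n+1}(t))=r_n(t).
\end{equation}
For a tuple $t$, we apply $r_n$ coordinatewise and write $I_n(t)$ for the product of the intervals $I_n(t_i)$.

Let $G_n$ be the set of all values $w(t)$, where $t$ is a tuple in $T$ and $w$ is a plot whose domain contains $I_n(t)$. By the above remarks on plots, the $G_n$ form an increasing sequence of subgroups with union $G$. They contain $\Gamma$, thanks to the constant plots on $\RR^0$. With $w$ and $t$ as in the definition of $G_n$, we set
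\[
\sigma_n(w(t))=w(r_n(t)).
\]
This is well defined: if $w(t)=w'(t')$, apply~$(*)$ to the plot $w(x)w'(x')\inv$, passing from the point $(t,t')$ to the point $(r_n(t),r_n(t'))$. Considering the plot $w(x)w'(x')$ shows that $\sigma_n$ is a homomorphism. Its image is countable because there are countably many plots and $r_n(T)$ is countable.

Property~(i) follows from~\eqref{eq:r}, and~(ii) holds by definition. For~(iii), write $g=w(t)$. When $n$ is large, $I_n(t)$ lies in the domain of $w$ and $r_n$ takes distinct values on distinct coordinates of $t$. Suppose that $w(r_n(t))=\gamma\in\Gamma$ for such an $n$. We can then apply~$(*)$ to the plot $w(x)\gamma\inv$ in the opposite direction, passing from $r_n(t)$ to $t$. This gives $g=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G_n$ and $\sigma_n$ from Proposition~\ref{prop:sigma}. By Lemma~\ref{lem:glue}, $\sigma_n$ extends to a homomorphism $\pi_n$ with countable image, defined on a subgroup of countable index. Then $H_n=\pi_n\inv(\Gamma)$ has countable index in $G$. By~(ii), it contains $\Gamma$ and $\pi_n$ retracts it onto $\Gamma$. By~(iii), the intersection of all $H_n$ is $\Gamma$.

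If $\Gamma$ is normal, the subgroups $H_n/\Gamma$ witness that $G/\Gamma$ is countably representable. This applies in particular to the trivial subgroup.
\end{proof}

\section{Transformation groups and Lie groups}

To apply Theorem~\ref{thm:main}, we only have to examine relation sets.

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
We take as families the local parametrisations from a countable atlas of each of the given Lie groups, viewed as maps to the group of transformations of $X$. For any word $W$ with domain $U$, the map $(x,p)\mapsto W(x)p$ is analytic on $U\times X$. In particular, the relation set $Z$ of $W$ is closed.

Let $x_0\in Z$ and fix a chart $D'$ of $X$. By continuity, there are a non-empty open set $D\se D'$ and an open neighbourhood $O$ of $x_0$ such that $W(x)D\se D'$ for all $x\in O$. Since $X$ is connected, the identity principle shows that $W(x)$ is trivial as soon as it fixes $D$ pointwise. Hence $Z\cap O$ is defined by the equations $W(x)p-p=0$ for $p\in D$, read in the chart $D'$. Thus $Z$ is analytic and Theorem~\ref{thm:main} applies.
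\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
(i) Let $G$ be the limit of $L_1\to L_2\to\cdots$ and take the families given by countable atlases of all $L_m$. Continuous homomorphisms of Lie groups are analytic, so that any word comes from analytic maps $W_m\colon U\to L_m$ for all large $m$. Its relation set is the union of the analytic subsets $W_m\inv(e)$. A constant sequence gives the case of a single Lie group.

\smallskip
(ii) We take the one-parameter subgroups as families. Words are then analytic maps to the Banach--Lie group. The pre-image of $e$ is closed, and near each of its points it is defined by composing a chart centered at $e$ with all continuous linear forms.

\smallskip
(iii) Recall that an operator $A$ is locally finite if every vector lies in a finite-dimensional $A$-invariant subspace. We take the families $x\mapsto\exp(xA)$. Given a vector $v$, induction on the length of a word $W$ shows that $x\mapsto W(x)v$ is an analytic map to a finite-dimensional subspace. The relation set is the common zero set of the coordinates of $W(x)v-v$ for all $v$.

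A Kac--Peterson group acts faithfully on a direct sum of integrable modules. It is generated there by the complex one-parameter groups of the Chevalley generators, which are locally nilpotent.

\smallskip
(iv) Fix $d\geq1$. Consider the pairs $(P,Q)$ of $(n+1)$-tuples of homogeneous polynomials of degree $d$ in $z_0,\ldots,z_n$ such that $P\circ Q$ and $Q\circ P$ are non-zero polynomial multiples of $(z_0,\ldots,z_n)$. Such a pair defines two mutually inverse birational maps. Every birational map arises for some $d$, since we can raise the degree of a tuple by multiplying it by a power of $z_0$.

In terms of the real and imaginary parts of the coefficients, these pairs form a semi-algebraic set. It is therefore a finite union of analytic images of open cubes~\cite[Proposition~2.9.10]{BCR}. These parametrisations, for all $d$, are our families. By substituting the tuples $P$ or $Q$ into each other, we represent any word by a tuple $(R_0,\ldots,R_n)$ whose coefficients are analytic in the parameters. This tuple is never zero because birational maps are dominant. Hence the relation set is defined by the vanishing of the coefficients of all $z_iR_j-z_jR_i$.
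\end{proof}

For the transitivity statement, we use the congruence subgroups of Thomas~\cite[Theorem~2.5]{Thomas}, in the form presented in~\cite[\S3]{Monod}. There is a non-unital subring $I\se\CC$ with $I\cap\QQ=\{0\}$ such that the matrices congruent to the identity modulo $I$ form a countable index subgroup of $\SL_m(\CC)$.

\begin{proof}[Proof of Corollary~\ref{cor:Lie}]
(i) Let the countable subgroup $\Gamma$ act on $Y$. By Theorem~\ref{thm:main}, some countable index subgroup $H$ retracts onto $\Gamma$, and we let $H$ act on $Y$ through this retraction. The disjoint union of $G\times_HY$ with any faithful countable $G$-set is as required. (This argument applies to every analytically generated group.)

\smallskip
(ii) In a faithful transitive action, the center acts freely. If the set is countable, then $Z(G)$ is a countable closed subgroup and hence is discrete.

Conversely, suppose that $Z(G)$ is discrete, and thus countable. The kernel $K$ of a retraction onto $Z(G)$ provided by Theorem~\ref{thm:main} has countable index in $G$ and meets $Z(G)$ trivially. The adjoint representation yields a continuous homomorphism $\pi\colon G\to\SL_m(\RR)$ with kernel $Z(G)$. Let $H$ consist of those $g\in K$ for which $\pi(g)$ is congruent to the identity modulo $I$. It has countable index, and we claim that $G$ acts faithfully on $G/H$.

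Suppose that all conjugates of $g$ lie in $H$. Each coefficient of $\pi(hgh\inv)-\mathrm{Id}$ is a continuous real function of $h\in G$ that omits all non-zero rational values. As $G$ is connected, it is constant. Thus $[h,g]\in Z(G)$ for all $h$. Since $Z(G)$ is discrete, connectedness now gives $[h,g]=e$. We conclude that $g$ belongs to $Z(G)\cap K$, which is trivial.
\end{proof}

\section{Locally compact groups}

We prove the two implications of Theorem~\ref{thm:lc} separately. We use that the weight of a locally compact group is at most $\kappa$ if this holds for a closed normal subgroup and for the corresponding quotient. We also use de Bruijn's theorem~\cite{deBruijn} that abelian groups of cardinality at most $2^\kappa$ embed into $\Sym(\kappa)$; indeed, their divisible hulls embed into $(\QQ\oplus\QQ/\ZZ)^\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:lc}, sufficiency]
By van Dantzig's theorem, $G/G^0$ has a compact open subgroup, and its index is at most $\kappa$. We can therefore assume that $G/G^0$ is compact. By the solution of Hilbert's fifth problem~\cite[\S4.6]{MZ}, the quotient maps $\pi\colon G\to Q$ onto Lie groups with compact kernel separate the points of $G$.

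For such a map, $\pi(G^0)$ is closed and $Q/\pi(G^0)$ is a profinite Lie group, hence finite. Thus $\pi(G^0)=Q^0$, and $U_\pi=\pi\inv(Q^0)$ is an open subgroup of finite index. There are at most $\kappa$ possibilities for $U_\pi$, since the compact space $G/G^0$ has at most $\kappa$ clopen subsets. Fix one of them, say $U$. Let $\sP$ be the set of all $\pi$ with $U_\pi=U$, and let $M<U$ be the intersection of their kernels. As $U$ varies, $G$ embeds into the product of the groups $G/M$. It therefore suffices to embed $U/M$, which has finite index in $G/M$, into $\Sym(\kappa)$.

Put $Z=Z(G^0)$. Its image in $U/M$ is central because $\pi(U)=\pi(G^0)$ for all $\pi\in\sP$. Hence the product of $m$ commutators defines a continuous map
\[
c_m\colon (U/Z)^{2m}\longrightarrow U/M.
\]
The open set where $c_m\neq e$ is covered by the open sets where $\pi\circ c_m\neq e$, for $\pi\in\sP$. By hypothesis $U/Z$ has weight at most $\kappa$, so that at most $\kappa$ of these sets suffice. Letting $m$ vary, we find at most $\kappa$ maps $\pi\in\sP$ that are jointly injective on the commutator subgroup of $U/M$.

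Thus $U/M$ embeds into the product of its abstract abelianisation with at most $\kappa$ Lie groups. We conclude by de Bruijn's theorem and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}, necessity]
The bound on $|G|$ is clear, and we can assume that $G$ is connected. Let $N$ be a compact normal subgroup such that $G/N$ is a Lie group. By a theorem of Iwasawa~\cite[Theorem~2]{Iwasawa}, we have $G=NC$, where $C$ is the centraliser of $N$. It follows that $Z(N)$ is central in $G$ and that $N/Z(N)\cong G/C$ is connected. In particular $N=N^0Z(N)$, and so $Z(N^0)<Z(N)$.

By the structure theorem for compact connected groups~\cite[Theorem~9.24]{HM}, there are compact connected simple Lie groups $S_i$, for $i\in I$, and a continuous homomorphism $\prod_iS_i\to N^0$ with totally disconnected kernel whose image generates $N^0$ together with $Z(N^0)$. Thus $N/Z(N)$ is a quotient of $\prod_iS_i$. Consequently $G/Z(N)$, and hence also $G/Z(G)$, has weight at most $|I|+\aleph_0$.

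It remains to show $|I|\leq\kappa$, for which we use the argument of McKenzie~\cite{McKenzie} and Churkin~\cite{Churkin}. Choose non-commuting elements $a_i,b_i$ in the image of $S_i$. Given a faithful action on $\kappa$ points, choose a point $x_i$ moved by $[a_i,b_i]$. If $|I|>\kappa$, then the triple $(x_i,a_ix_i,b_ix_i)$ takes the same value for three distinct indices $i,j,k$. Now $a_j\inv a_i$ and $b_k\inv b_i$ both fix $x_i$. Their commutator is $[a_i,b_i]$, a contradiction.
\end{proof}

\section{Smooth flows and uncountably many flows}

In each example of this section, we exhibit a non-trivial element that lies in every subgroup of index less than $\cont$. Such an element acts trivially on every set of cardinality less than $\cont$. We begin with Example~\ref{exam:line}, using a commutator argument familiar from the theory of homeomorphism groups (compare~\cite{RS}).

\begin{prop}\label{prop:line}
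Let $a$ be as in Example~\ref{exam:line} and let $G$ be generated by all $\tau_b$ and $\theta_b=a\tau_ba\inv$. Then $c=[a,a\tau_{-1}]$ is a non-trivial element of $G$ that lies in every subgroup of index less than $\cont$.
\end{prop}

\begin{proof}
If $c$ were trivial, then $a$ would commute with $\tau_1$. Being the identity on a half-line, it would be the identity everywhere, which is not the case.

Put $a'=a\tau_{-1}$ and note that $\theta_b=a'\tau_b(a')\inv$. The supports of $a$ and $a'$ lie in $[0,\infty)$ and $(-\infty,2]$ respectively. For $b>2$, we have
\[
\theta_b\tau_{-b}=ap\qquad\text{and}\qquad\theta_{-b}\tau_b=a'q,
\]
where $p=\tau_ba\inv\tau_{-b}$ is supported in $[b,\infty)$ and $q=\tau_{-b}(a')\inv\tau_b$ is supported in $(-\infty,2-b]$. Thus $p$ commutes with $a'$ and $q$, and $q$ commutes with $a$. It follows that
\[
[\theta_b\tau_{-b},\,\theta_{-b}\tau_b]=[ap,a'q]=[a,a']=c\qquad\text{for all }b>2.
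\]
If $H<G$ has index less than $\cont$, then the numbers $b$ with $\tau_b,\theta_b\in H$ form a subgroup of index less than $\cont$ in $\RR$. This subgroup contains some $b>2$, and therefore $c\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DC}]
If $\sC$ is quasi-analytic, it has properties~(A) and~(B). Section~\ref{sec:main} and the proof of Theorem~\ref{thm:flows} then apply with ``analytic'' read as ``of class $\sC$''. Thus (i) implies (ii), and (iii) is a special case of (ii).

If $\sC$ is not quasi-analytic, take a function $\beta\geq0$ in $\sC$, supported in $[0,1]$ and of integral one. Then $a(x)=x+\int_0^x\beta$ is a diffeomorphism as in Example~\ref{exam:line}. It belongs to $\sC$, and so does its inverse by~(A). Both flows of Proposition~\ref{prop:line} are therefore of class $\sC$, and (iii) fails.
\end{proof}

For analytic diffeomorphisms, there are no supports to work with. We use instead the following theorem of Behnke and Stein; see~\cite[\S28]{Forster}. On a non-compact Riemann surface, every homomorphism from the fundamental group to $\CC$ is given by the periods of a holomorphic $1$-form. The counting arguments below are akin to those of~\cite{HHLS} and~\cite{Churkin}.

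\begin{proof}[Proof of Theorem~\ref{thm:no}]
(i) Identify $\RR^3$ analytically with $D\times\RR$, where $D$ is the upper half-plane. The group $G$ generated by all analytic flows contains $\PSL_2(\RR)$, acting on the first factor. For every analytic function $f\colon D\to\RR$, it also contains the shear
\[
m_f(p,y)=(p,y+f(p)).
\]
We have $g\inv m_f\,g=m_{f\circ g}$ for $g\in\PSL_2(\RR)$. Let $H<G$ have index less than $\cont$; we shall prove that it contains the vertical translation $m_1$.

Every proper closed subgroup of $\PSL_2(\RR)$ has index $\cont$, so that $H\cap\PSL_2(\RR)$ is dense in $\PSL_2(\RR)$. By ping-pong, the pairs that freely generate a discrete subgroup contain a non-empty open subset of $\PSL_2(\RR)^2$. Hence $H$ contains such a pair. Passing to a subgroup, we obtain a discrete group $\Lambda<H\cap\PSL_2(\RR)$ that is free on an infinite basis $g_1,g_2,\ldots$

Being discrete and torsion-free, $\Lambda$ acts freely and properly on $D$. The Riemann surface $\Lambda\backslash D$ is not compact since $\Lambda$ is not finitely generated. Given any binary sequence $s=(s_n)_{n\geq1}$, we apply the Behnke--Stein theorem to the homomorphism $g_n\mapsto s_n$. Taking the real part of a primitive on $D$, we obtain an analytic function $f_s$ with
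\[
f_s\circ g_n-f_s=s_n\qquad\text{for all }n.
\]
There are $\cont$ sequences, so that $m_{f_s}H=m_{f_{s'}}H$ for some $s\neq s'$. Then $m_f\in H$ for $f=f_s-f_{s'}$. If $s_n\neq s'_n$, it follows that $H$ contains
\[
g_n\inv m_f\,g_n\,m_f\inv=m_{f\circ g_n-f}=m_{\pm1}.
\]

(ii) Let $E$ be the real Hilbert space with an orthonormal basis $(e_u)$ indexed by the finite binary words $u$. Its Heisenberg group is $E\times E\times\RR$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\langle x,y'\rangle).
\]
For a binary sequence $s$, denote by $s|n$ its initial segment of length $n$ and put $v_s=\sum_{n\geq1}2^{-n/2}e_{s|n}$. If $s$ and $s'$ first differ at the $m$th digit, then $\|v_s-v_{s'}\|^2=2^{2-m}$.

Let $H$ be a subgroup of index less than $\cont$. The pair of cosets $\big((v_s,0,0)H,(0,v_s,0)H\big)$ takes the same value for two distinct sequences $s,s'$. With $v=v_s-v_{s'}$, the group $H$ thus contains $(v,0,0)$ and $(0,v,0)$, and hence their commutator $(0,0,2^{2-m})$. Raising it to the power $2^{m-1}$, we find that $(0,0,2)\in H$.
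\end{proof}

For subgroups of countable index, the last argument needs only $\aleph_1$ sequences $s$. Thus Corollary~\ref{cor:list}(ii) already fails for $\aleph_1$ one-parameter subgroups.

\medskip

Our obstruction on $\RR^3$ rests on a proper action of an infinite discrete group, which no compact manifold admits. It remains open whether the group of all analytic diffeomorphisms of a compact manifold, for instance of the circle, is countably representable.

\begin{thebibliography}{HHLS93}

\bibitem[BM04]{BM}
E.~Bierstone and P.~D. Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.) \textbf{10} (2004), 1--28.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Chu05]{Churkin}
V.~A. Churkin, \emph{Examples of groups with continuum cardinality that are not embeddable into the permutation group of a countable set} (Russian), Algebra and model theory 5, Novosibirsk State Tech. Univ., 2005, 39--43.

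\bibitem[CM24]{CM}
A.~Conversano and N.~Monod, \emph{Lie groups in the symmetric group: reducing Ulam's problem to the simple case}, J. Algebra \textbf{640} (2024).

\bibitem[dB64]{deBruijn}
N.~G. de~Bruijn, \emph{Addendum to ``Embedding theorems for infinite groups''}, Indag. Math. \textbf{26} (1964), 594--595.

\bibitem[EC04]{EC}
Yu.~L. Ershov and V.~A. Churkin, \emph{One problem of Ulam}, Dokl. Math. \textbf{70} (2004), 896--898.

\bibitem[For81]{Forster}
O.~Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem[HHLS93]{HHLS}
W.~Hodges, I.~Hodkinson, D.~Lascar and S.~Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) \textbf{48} (1993), 204--218.

\bibitem[HM06]{HM}
K.~H. Hofmann and S.~A. Morris, \emph{The structure of compact groups}, second ed., de Gruyter, 2006.

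\bibitem[H\"or90]{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, second ed., Springer, 1990.

\bibitem[Iwa49]{Iwasawa}
K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem[KP85]{KP}
V.~G. Kac and D.~H. Peterson, \emph{Defining relations of certain infinite dimensional groups}, Ast\'erisque, hors s\'erie (1985), 165--208.

\bibitem[Kal00]{Kallman}
R.~R. Kallman, \emph{Every reasonably sized matrix group is a subgroup of $S_\infty$}, Fund. Math. \textbf{164} (2000), 35--40.

\bibitem[McK71]{McKenzie}
R.~McKenzie, \emph{A note on subgroups of infinite symmetric groups}, Indag. Math. \textbf{33} (1971), 53--58.

\bibitem[Mon22]{Monod}
N.~Monod, \emph{Lie groups as permutation groups: Ulam's problem in the nilpotent case}, J. Group Theory \textbf{25} (2022); arXiv:2110.01650.

\bibitem[MT26]{MT}
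N.~Monod and A.~Thom, \emph{Lie groups are countably representable}, preprint (2026), arXiv:2610.18464.

\bibitem[MZ55]{MZ}
D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem[PR20]{PR}
A.~Parusi\'nski and G.~Rond, \emph{Algebraic varieties are homeomorphic to varieties defined over number fields}, Comment. Math. Helv. \textbf{95} (2020), 339--359.

\bibitem[RS07]{RS}
C.~Rosendal and S.~Solecki, \emph{Automatic continuity of homomorphisms and fixed points on metric compacta}, Israel J. Math. \textbf{162} (2007), 349--371.

\bibitem[Sch00]{Schmerl}
J.~H. Schmerl, \emph{Avoidable algebraic subsets of Euclidean space}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2479--2489.

\bibitem[Tho99]{Thomas}
S.~Thomas, \emph{Infinite products of finite simple groups. II}, J. Group Theory \textbf{2} (1999), 401--434.

\bibitem[Ula60]{Ulam}
S.~M. Ulam, \emph{A collection of mathematical problems}, Interscience, 1960.

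\bibitem[Wil08]{Wilkie}
A.~J. Wilkie, \emph{Some local definability theory for holomorphic functions}, Model theory with applications to algebra and analysis, vol.~1, Cambridge Univ. Press, 2008, 197--213.

\end{thebibliography}

\end{document}
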